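\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\n}{{\bf n}}
\newcommand{\e}{{\bf e}}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\vg}{{\bf g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\begin{center}
{\bf GONCHAR'S THEOREM FOR HERMITE-PAD\'E APPROXIMANTS\\ OF NIKISHIN SYSTEMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the uniform convergence of near diagonal Hermite-Pad\'e approximants of $(\widehat{s}_1+r_1,\ldots,\widehat{s}_m+r_m)$. Here $(s_1,\ldots,s_m)$ is a Nikishin system generated by measures $\sigma_k$ on intervals $\Delta_k$, and the $r_j$ are rational functions with complex coefficients whose poles, which may be common to several of them, lie off these intervals. The $\sigma_k$ are assumed to satisfy the Denisov-Rakhmanov condition; for real coefficients this is not needed. Every pole attracts as many zeros of the common denominator as its order, and we find the relative asymptotic of the denominators. We also show that one real pole on the last interval $\Delta_m$ can produce spurious poles which accumulate at every point of $\RR\setminus\cup_{k=1}^m\Delta_k$.
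\end{abstract}

\section{Introduction}

Fix $m\geq2$ and finite Borel measures $\sigma_1,\ldots,\sigma_m$ on the real line. Each $\sigma_k$ has constant sign and an infinite compact support with convex hull $\Delta_k$, and consecutive intervals $\Delta_k,\Delta_{k+1}$ are disjoint. Put $\Delta=\cup_{k=1}^m\Delta_k$ and $\Delta_0=\Delta_{m+1}=\emptyset$. Writing $\widehat{\mu}(z)=\int d\mu(x)/(z-x)$, define $\langle\sigma_k\rangle=\sigma_k$ and
\[
d\langle\sigma_j,\ldots,\sigma_k\rangle=\widehat{\mu}\,d\sigma_j\,,\qquad \mu=\langle\sigma_{j+1},\ldots,\sigma_k\rangle\,,\qquad j<k\,,
\]
with the analogous definition for decreasing indices. The measures $s_j=\langle\sigma_1,\ldots,\sigma_j\rangle$ form the {\em Nikishin system} $S=\mathcal{N}(\sigma_1,\ldots,\sigma_m)$ (see \cite{Nik}). As in \cite{LL2}, the notation $S=\mathcal{N}^*(\sigma_1,\ldots,\sigma_m)$ indicates the Denisov-Rakhmanov condition: the support of each $\sigma_k$ contains an interval $\widetilde{\Delta}_k$ where $|\sigma_k'|>0$ a.e., and has no accumulation point outside $\widetilde{\Delta}_k$.

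Let $r_1,\ldots,r_m$ be rational functions which vanish at $\infty$ and have no poles on $\Delta_1$. Set
\[
f_j=\widehat{s}_j+r_j\,,\qquad j=1,\ldots,m\,.
\]
The monic least common denominator of the $r_j$ is denoted $T(z)=\prod_\zeta(z-\zeta)^{\kappa(\zeta)}$, and $D=\deg T$. For $\n=(n_1,\ldots,n_m)\in\mathbb{Z}_+^m$, with $|\n|=n_1+\cdots+n_m$, there are polynomials $\widetilde{Q}_\n\not\equiv0$ and $\widetilde{P}_{\n,j}$ such that
\begin{equation}\label{HP}
\deg\widetilde{Q}_\n\leq|\n|\,,\qquad \widetilde{Q}_\n f_j-\widetilde{P}_{\n,j}=\OO(z^{-n_j-1})\,,\quad z\to\infty\,,\quad j=1,\ldots,m\,.
\end{equation}
The fractions $\widetilde{P}_{\n,j}/\widetilde{Q}_\n$ are the (type II) {\em Hermite-Pad\'e approximants} of $(f_1,\ldots,f_m)$. We call $\n$ {\em normal} if every solution has $\deg\widetilde{Q}_\n=|\n|$. The solution is then unique once $\widetilde{Q}_\n$ is taken monic. When all the $r_j$ vanish we write $Q_\n,P_{\n,j}$. A sequence $\Lambda$ of distinct multi-indices is {\em near diagonal} if $\max_jn_j-\min_jn_j$ is bounded on $\Lambda$.

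For one function $\widehat{s}+r$, Gonchar \cite{Gon1} proved that the diagonal Pad\'e approximants converge uniformly, for $r$ with complex coefficients, whenever the orthogonal polynomials of $s$ have ratio asymptotic. Rakhmanov \cite{Rak} showed that no condition on $s$ is needed if $r$ is real, and that some condition is needed otherwise. For Nikishin systems with all $r_j=0$, convergence is due to Bustamante and L\'opez Lagomasino \cite{BL}. Fidalgo Prieto, L\'opez Lagomasino, and Medina Peralta \cite{FLM} allowed $r_j$ with real coefficients and poles off $\Delta_1\cup\Delta_m$, provided that no two of them share a pole. Type I and multi-level approximants are treated in \cite{LM} and \cite{GLM}, again for real coefficients, and algebraic formulas for perturbations of this kind are given in \cite{MR}. To our knowledge, Gonchar's theorem itself, with complex coefficients, has remained open for every $m\geq2$. We prove it here, and we remove the restriction on common poles as well.

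Some poles will be allowed on the intermediate intervals. Let $v_{k,k}\equiv1$ and, for $1\leq j<k$, let $v_{k,j}$ be $(-1)^{k-j}$ times the Cauchy transform of $\langle\sigma_k,\sigma_{k-1},\ldots,\sigma_{j+1}\rangle$. The function
\[
\rho_k=\sum_{j=1}^kv_{k,j}\,r_j
\]
is meromorphic in $\CC\setminus\Delta_k$.

\begin{defn}
A zero $\zeta$ of $T$ is admissible if, for some $k_0\in\{1,\ldots,m\}$, we have $\zeta\notin\Delta_{k_0}\cup\cdots\cup\Delta_m$ and $\rho_{k_0}$ has a pole of order $\kappa(\zeta)$ at $\zeta$. In this case, let $d_k$ be the highest order of the poles of $\rho_k,\ldots,\rho_m$ at $\zeta$ for $k\geq k_0$ (zero if there is none), let $d_k=\kappa(\zeta)$ for $k<k_0$, and let $d_{m+1}=0$. We set $\delta_k(\zeta)=d_k-d_{k+1}$.
\end{defn}

Thus $\delta_k(\zeta)\geq0$ and $\sum_{k=1}^m\delta_k(\zeta)=\kappa(\zeta)$. {\em Every pole outside $\Delta$ is admissible}, because the matrix $(v_{k,j})$ is holomorphic and unitriangular there. The poles allowed in \cite{FLM} are admissible too, with $k_0=m$, since $v_{m,j}$ has no zeros in $\CC\setminus\Delta_m$. The condition with $k_0=m$ appears in \cite{GLM} for the multi-level problem.

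When $S=\mathcal{N}^*(\sigma_1,\ldots,\sigma_m)$, let $\mathcal{R}$ be the compact Riemann surface made of $m+1$ copies of $\overline{\CC}$, numbered $0,\ldots,m$, in which sheets $k-1$ and $k$ are joined crosswise along $\widetilde{\Delta}_k$. It has genus zero. The point of sheet $k$ over $z$ is $z^{(k)}$, and the branches of a function $g$ on $\mathcal{R}$ are $g_k(z)=g(z^{(k)})$. Let $\varphi:\mathcal{R}\to\overline{\CC}$ be the conformal map with $\varphi_0(z)=z+\OO(1)$ at infinity and $\varphi_1(\infty)=0$. We write ``$K\subset\Omega$'' after a limit to mean that it is uniform on compact subsets of $\Omega$.

\begin{theo}\label{teo:1}
Let $\Lambda$ be near diagonal and let all the zeros of $T$ be admissible. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $S=\mathcal{N}^*(\sigma_1,\ldots,\sigma_m)$;
\item[\rm(b)] $r_1,\ldots,r_m$ have real coefficients.
\end{itemize}
Then every $\n\in\Lambda$ with $|\n|$ large is normal, and for $j=1,\ldots,m$
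\begin{equation}\label{conv}
\lim_{\n\in\Lambda}\frac{\widetilde{P}_{\n,j}}{\widetilde{Q}_\n}=f_j\,,\qquad K\subset\overline{\CC}\setminus(\Delta_1\cup\{T=0\})\,.
\end{equation}
Exactly $\kappa(\zeta)$ zeros of $\widetilde{Q}_\n$ tend to each zero $\zeta$ of $T$, and the others accumulate on $\Delta_1$. In case {\rm(b)}, these other zeros are eventually simple and lie in $\Delta_1$. In case {\rm(a)},
\begin{equation}\label{rel}
\lim_{\n\in\Lambda}\frac{\widetilde{Q}_\n(z)}{Q_\n(z)}=\mathcal{F}(z):=\prod_{\zeta}\;\prod_{k:\,\delta_k(\zeta)>0}\left(\frac{\varphi_0(z)-\varphi_0(\zeta)}{\varphi_0(z)-\varphi_k(\zeta)}\right)^{\delta_k(\zeta)},\qquad K\subset\overline{\CC}\setminus\Delta_1\,.
\end{equation}
\end{theo}

The functions $\widehat{s}_j$ are holomorphic off $\Delta_1$, so a hypothesis involving the other intervals may look artificial. It cannot be dropped, even for real coefficients.

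\begin{theo}\label{teo:2}
Let $S=\mathcal{N}^*(\sigma_1,\ldots,\sigma_m)$. The following holds for all but countably many interior points $\zeta$ of $\widetilde{\Delta}_m$ which lie outside $\Delta_1\cup\cdots\cup\Delta_{m-1}$. Let $r_j(z)=\tau_j/(z-\zeta)$, where $\tau_j=0$ for $j\leq m-2$ and $(\tau_{m-1},\tau_m)\in\RR^2\setminus\{(0,0)\}$. Then, for every $x\in\RR\setminus\Delta$, there is a sequence of normal multi-indices $(n,\ldots,n)$ along which one of the approximants $\widetilde{P}_{\n,j}/\widetilde{Q}_\n$ has a pole tending to $x$.
\end{theo}

For $m=2$, a pole is admissible exactly when it is not on $\Delta_2$, so the two theorems complement each other. For $m\geq3$ we do not study non admissible poles on the intermediate intervals. Nor do we consider unbounded or touching supports, which are allowed in \cite{FLM}.

The proof of case (a) rests on the method by which L\'opez Garc\'ia and L\'opez Lagomasino \cite{LL2} found the relative asymptotic when the $\sigma_k$ are multiplied by rational functions; for $m=1$ it goes back to \cite{Gon1}. One expands the perturbed object in boundedly many unperturbed ones, normalizes the coefficients, and identifies the limit by its zeros on all the sheets of $\mathcal{R}$. In \cite{LL2}, each condition concerns a single sheet. An additive perturbation gives conditions that couple the sheets. We separate them by showing that the contribution of each sheet is geometrically smaller than that of the next one. This ordering fails on the cuts, which is the reason for Theorem \ref{teo:2}.

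Section 2 contains this estimate and the algebraic lemmas, and section 3 recalls the asymptotic results that we use. Theorem \ref{teo:1} is proved in section 4, its analogue for type I approximants in section 5, and Theorem \ref{teo:2} in section 6.

\section{Some lemmas}

By a {\em vector} we mean a tuple of polynomials $\va=(a_0,\ldots,a_m)$. It is {\em real} if their coefficients are real. Let $u_{k,k}\equiv1$ and, for $k<j$, let $u_{k,j}$ be the Cauchy transform of $\langle\sigma_{k+1},\ldots,\sigma_j\rangle$. The forms
\[
A_k=A_k(\va)=\sum_{j=k}^mu_{k,j}\,a_j\,,\qquad k=0,\ldots,m\,,
\]
are holomorphic in $\CC\setminus\Delta_{k+1}$ and meromorphic at $\infty$. We have
\begin{equation}\label{inv}
a_j=\sum_{k=j}^mv_{k,j}A_k\,,\quad j=1,\ldots,m\,,\qquad\mbox{and hence}\qquad\sum_{j=1}^ma_jr_j=\sum_{k=1}^m\rho_kA_k\,.
\end{equation}
This follows from the known identity $\sum_{k=j}^lv_{k,j}u_{k,l}=0$, $j<l$. To check it, write the sum as an integral in $x_{j+1},\ldots,x_l$ and put $y_k=1/(z-x_k)$. The integrand is $\prod_{k=j+1}^{l-1}(x_k-x_{k+1})^{-1}$ times $y_{j+1}-\sum_{k=j+1}^{l-1}(y_k-y_{k+1})-y_l=0$.

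Let $\va$ be real, and let $w$ be a real polynomial without zeros on $\Delta_k$. If $A_{k-1}/w$ is holomorphic in $\CC\setminus\Delta_k$ and is $\OO(z^{-\nu})$, $\nu\geq1$, then (see \cite[Lemma 2.1]{FLM})
\begin{equation}\label{red}
\frac{A_{k-1}(z)}{w(z)}=\int\frac{A_k(x)}{z-x}\frac{d\sigma_k(x)}{w(x)}\,,\qquad\int x^iA_k(x)\frac{d\sigma_k(x)}{w(x)}=0\,,\quad0\leq i\leq\nu-2\,.
\end{equation}

We write $\deg F=d$ if $F(z)\sim cz^d$ at $\infty$, $c\neq0$. For a real vector, let $N_k$ be the number of sign changes of $A_k$ in the interior of $\Delta_k$, and let
\[
Z_k=(\mbox{number of zeros of $A_k$ in }\CC\setminus\Delta_{k+1})-\deg A_k\,.
\]
Zeros are counted with multiplicity unless we say otherwise.

\begin{lem}\label{lem:count}
Let $\va$ be real, and let $a_{m'}$, $m'\geq1$, be its last nonzero component. Then none of $A_0,\ldots,A_{m'}$ vanishes identically, $Z_{m'}\leq0$, and $N_k\geq Z_{k-1}-1$ for $k=1,\ldots,m'$. If $m'=m$, then $Z_m=0$.
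\end{lem}

{\bf Proof.} The statements on $Z_{m'}$ hold because $A_{m'}=a_{m'}$. We descend in $k$, assuming that $A_k\not\equiv0$. If $A_{k-1}\equiv0$, or if $N_k+2\leq Z_{k-1}\leq\infty$, we can choose $w$ so that the orthogonality relations in (\ref{red}) hold for all $i\leq N_k$. This is impossible, since $A_k/w$ changes sign only $N_k$ times on $\Delta_k$. \hfill $\Box$

\medskip

Consider a sequence of real vectors with $(a_1,\ldots,a_m)\neq0$, indexed by integers $n\to\infty$. We usually omit the index. The sequence is {\em balanced} if, for some constant $C$, we have $\deg a_j\leq n+C$ for $j=1,\ldots,m$, and $A_1$ has at least $mn-C$ distinct zeros in $\Delta_1$. It is {\em fully balanced} if the condition on $A_1$ is replaced by $\deg A_0\leq-mn+C$. By Lemma \ref{lem:count}, a fully balanced sequence is balanced. We put $k_*=0$ for fully balanced sequences and $k_*=1$ for the other balanced ones.

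\begin{lem}\label{lem:dom}
For a balanced sequence and all large $n$, we have $a_m\not\equiv0$, and there are rational functions $M_k$, $k_*\leq k\leq m$, whose finite zeros lie in $\Delta_k$ and whose finite poles lie in $\Delta_{k+1}$, with the following properties.
\begin{itemize}
\item[\rm(i)] The functions $A_k/M_k$ are holomorphic and locally uniformly bounded in $\CC\setminus\Delta_{k+1}$, and are uniformly $\OO(1/|\im z|)$ on bounded sets. None of their limit functions vanishes identically.
\item[\rm(ii)] If $k>k_*$ and $K\subset\CC\setminus\Delta_k$ is compact, then $\limsup_n\max_K|M_{k-1}/M_k|^{1/n}<1$.
\end{itemize}
\end{lem}

{\bf Proof.} We have $Z_1\geq(mn-C)-(n+C)$ and, by Lemma \ref{lem:count},
\[
Z_k\geq N_k-\deg A_k\geq Z_{k-1}-1-(n+C)\,,\qquad k=2,\ldots,m'\,.
\]
As $Z_{m'}\leq0$, this forces $m'=m$ for large $n$. Then $Z_m=0$, so every inequality just used is an equality up to $\OO(1)$. In particular, $A_1$ has $mn+\OO(1)$ zeros, and all but $\OO(1)$ of them are simple and interior to $\Delta_1$. Thus
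\[
\deg A_k=n+\OO(1)\,,\qquad N_k=(m-k+1)n+\OO(1)\,,\qquad k=1,\ldots,m\,.
\]
If $k_*=0$, then also $\deg A_0=-mn+\OO(1)$, because $-\deg A_0\leq Z_0\leq N_1+1$.

Let $q_k$ be the monic polynomial with simple zeros at the $N_k$ sign changes of $A_k$, and let $q_0=q_{m+1}=1$. For $k_*\leq k\leq m$, the function $F_k=A_kq_{k+1}/q_k$ has bounded degree. For $k<m$, (\ref{red}) with $w=q_k$ gives
\[
F_k=\pi_k+\widehat{\mu}_k\,,\qquad d\mu_k=\frac{q_{k+1}A_{k+1}}{q_k}\,d\sigma_{k+1}\,,
\]
where $\pi_k$ is a polynomial of bounded degree and $\mu_k$ has constant sign. For $k=m$ the same holds with $\mu_m=0$. Let $c_k$ be the total variation of $\mu_k$ plus the sum of the moduli of the coefficients of $\pi_k$. Define
\[
M_k=c_k\,q_k/q_{k+1}\,.
\]
Then $A_k/M_k=F_k/c_k$, and the bounds in (i) follow. Every limit function has the form $\pi+\widehat{\mu}$, where $\mu$ has constant sign and $\pi,\mu$ are not both zero. This proves (i).

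For (ii) we use a quadrature estimate for incomplete multipoint Pad\'e approximants (compare \cite[Lemma 2]{BL}). Write $N=N_k$, $q=q_k$, $w=q_{k-1}q_{k+1}$, and $d\mu=(F_k/c_k)\,d\sigma_k$. The measure $\mu$ has constant sign and, by (i), bounded variation. From (\ref{red}), applied with the polynomial $q_{k-1}$, we get for some fixed integer $C_1\geq0$
\[
G(z):=\frac{A_{k-1}(z)}{M_k(z)}=\frac{w(z)}{q(z)}\int\frac{q(x)}{z-x}\frac{d\mu(x)}{w(x)}\,,\qquad\int x^iq(x)\frac{d\mu(x)}{w(x)}=0\,,\quad i<N-C_1\,.
\]
We may assume that $\mu/w$ is positive. Let $\lambda_1,\ldots,\lambda_N$ be the weights of the interpolatory quadrature for $\mu/w$ at the zeros $x_1,\ldots,x_N$ of $q$. It is exact for degrees less than $2N-C_1$. It is not exact for $\prod_{\lambda_i>0}(x-x_i)^2$. Hence $t(x)=\prod_{\lambda_i\leq0}(x-x_i)^2$ has degree at most $C_1$.

Since $n-\OO(1)\leq\deg w\leq2N+\OO(1)$, we can write $w=w_1w_2$ with monic factors, $\deg w_2=\OO(1)$, and $\deg(tw_1)<2N-C_1$. Apply the quadrature to $(q(z)-q(x))/(z-x)$ and to $((tw_1)(z)-(tw_1)(x))/(z-x)$. We obtain
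\[
\frac{t(z)G(z)}{w_2(z)}=\int\frac{t(x)}{z-x}\frac{d\mu(x)}{w_2(x)}-\sum_{i=1}^N\frac{\lambda_i\,(tw_1)(x_i)}{z-x_i}\,.
\]
Both terms on the right are Cauchy transforms of measures of constant sign on $\Delta_k$. By exactness, these measures have the same mass $\int t\,d\mu/w_2=\OO(1)$. So $tG/w_2$ is uniformly bounded outside any fixed ellipse around $\Delta_k$. It vanishes at the zeros of $w_1$, which are at least $n-\OO(1)$ points of $\Delta_{k-1}\cup\Delta_{k+1}$.

Let $K'\subset\CC\setminus\Delta_k$ be a closed ring, bounded by two ellipses with foci at the end points of $\Delta_k$, whose interior contains $K$. Schwarz's lemma, applied outside a smaller ellipse, gives $\theta<1$ such that $G=\OO(\theta^n)$ on $K'$. From any subsequence, extract another along which $A_{k-1}/M_{k-1}$ converges. Choose two ellipses in $K'$ which enclose $K$ between them and avoid the zeros of the limit. On these ellipses, $M_{k-1}/M_k=G\,M_{k-1}/A_{k-1}=\OO(\theta^n)$. As $M_{k-1}/M_k$ is a constant multiple of $w/q^2$, the maximum principle gives the same bound on $K$. Since $\theta$ does not depend on the subsequence, (ii) follows. \hfill $\Box$

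\medskip

In the next lemma, the set $U$ may meet the intervals $\Delta_l$ with $l<k$.

\begin{lem}\label{lem:small}
Take a balanced sequence, $k>k_*$, and a bounded open set $U$ whose closure does not meet $\Delta_k\cup\Delta_{k+1}$. Let $\chi_l$ be functions on $U\setminus\RR$, independent of $n$, with $\chi_l=\OO(1/|\im z|)$. If $X=\sum_{l=k_*}^{k-1}\chi_lA_l$ extends holomorphically to $U$ for every $n$, then
\[
\lim_nX/M_k=0\,,\qquad K\subset U\,.
\]
\end{lem}

{\bf Proof.} Put $\varepsilon_l=M_{l-1}/M_l$. By Lemma \ref{lem:dom}(i),
\[
|X/M_k|\leq C\,|\im z|^{-2}\sum_{l=k_*}^{k-1}|\varepsilon_{l+1}\cdots\varepsilon_k|\,,\qquad z\in U\setminus\RR\,.
\]
Each $\varepsilon_l$ has $\OO(n)$ finite zeros and poles, all in $\Delta$, and $|\varepsilon_l(\ii)|\leq1$ for large $n$. Hence $\log|\varepsilon_l(z)|\leq Cn(1+\log^+|\im z|^{-1})$ in $U$. The subharmonic functions $y_n=n^{-1}\log|X/M_k|$ therefore have a common majorant which is integrable over $U$. By Lemma \ref{lem:dom}(ii), there is $\theta<1$ such that $\limsup y_n\leq\log\theta$ at every point of $U\setminus\RR$. By dominated convergence, $(y_n-\log\theta)^+\to0$ in $L^1(U)$. The mean value inequality over disks now gives $\limsup\max_Ky_n\leq\log\theta<0$. \hfill $\Box$

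\medskip

We turn to the perturbed system. Fix a real monic multiple $T^*$ of $T$ without zeros on $\Delta_1$, taking $T^*=T$ in case (b), and let $D^*=\deg T^*$. {\em From now on, $A_0$ is formed with the measure $T^*\sigma_1$ in place of $\sigma_1$.} This does not change $A_1,\ldots,A_m$, and it preserves the class $\mathcal{N}^*$.

Given $a_1,\ldots,a_m$, let $R$ be $\sum_{j=1}^ma_jf_j$ minus its polynomial part at $\infty$. Since $T^*\widehat{s}_j$ differs from the Cauchy transform of $T^*s_j$ by a polynomial, there is a unique polynomial $a_0$ for which
\[
A_0=T^*R\,.
\]
The vectors obtained in this way will be called {\em $f$-vectors}. For an $f$-vector, $TR$ and $\sum_ja_jr_j-A_0/T^*$ are holomorphic in $\CC\setminus\Delta_1$.

\begin{lem}\label{lem:loc}
{\rm(i)} Let $\zeta$ be admissible and $\delta_k(\zeta)>0$. For every vector, the function
\[
X=\sum_{l=1}^{k-1}T^*\rho_lA_l-A_0
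\]
is holomorphic outside $\Delta_1\cup\Delta_k\cup\cdots\cup\Delta_m$. If $\sum_ja_jr_j-A_0/T^*$ is holomorphic at $\zeta$, then $A_k+X/(T^*\rho_k)$ has a zero of order at least $\delta_k(\zeta)$ at $\zeta$. Both statements remain true with $A_0$ replaced by $0$ throughout.

{\rm(ii)} Given integers $p_1,\ldots,p_m$, there are integers $\beta_1,\ldots,\beta_m$ with the same sum, and functions $\chi_{k,l}$ meromorphic at $\infty$, such that for every $n$ and every vector with $\deg a_j\leq n+p_j$, $j=1,\ldots,m$,
\[
A_k+\sum_{l=1}^{k-1}\chi_{k,l}A_l=\OO(z^{n+\beta_k})\,,\qquad k=1,\ldots,m\,.
\]
\end{lem}

{\bf Proof.} By (\ref{inv}),
\[
\rho_kA_k+\frac{X}{T^*}=\Big(\sum_{j=1}^ma_jr_j-\frac{A_0}{T^*}\Big)-\sum_{l=k+1}^m\rho_lA_l\,.
\]
Multiplying by $T^*$, we see that $X$ is holomorphic where stated. Under the additional assumption, the right hand side has at $\zeta$ a pole of order at most $d_{k+1}$. Since $d_k>d_{k+1}$, the pole of $\rho_k$ has order exactly $d_k$. Division by $\rho_k$ gives (i).

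For (ii), consider the matrix whose $(j,k)$ entry is $z^{-p_j}v_{k,j}$ for $k\geq j$, and $0$ for $k<j$. Its determinant is $z^{-p_1-\cdots-p_m}$. By (\ref{inv}), it takes the column $(A_1,\ldots,A_m)$ to a column which is $\OO(z^n)$. This property is kept if we interchange rows, or add to a row another one multiplied by a function holomorphic at $\infty$. Move an entry of highest degree in the last column to the last row, and use it to clear the rest of that column. Repeating this with the remaining rows, we reach a lower triangular matrix. Let $-\beta_k$ be the degree of its $k$th diagonal entry, and divide the $k$th row by this entry. \hfill $\Box$

\medskip

The last lemma is a form of Mahler's duality \cite{Mah}. Let $V_\n$ be the space of $f$-vectors with $\deg a_j\leq n_j$, $j=1,\ldots,m$, and $R=\OO(z^{-|\n|-1})$. It is defined by $|\n|$ linear conditions on $|\n|+m$ coefficients, so $\dim V_\n\geq m$.

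\begin{lem}\label{lem:dual}
The multi-index $\n$ is normal if and only if no nonzero vector of $V_\n$ has $\deg a_j\leq n_j-1$ for all $j\geq1$. If $\va^1,\ldots,\va^m\in V_\n$, then $\det(A_k(\va^i))_{i,k=1}^m$ is either zero or a polynomial $\widetilde{Q}_\n$ satisfying $(\ref{HP})$.
\end{lem}

{\bf Proof.} Let $f_j=\sum_{i\geq0}f_{j,i}z^{-i-1}$. Consider the square matrix $(f_{j,\nu+i})$, with rows indexed by the pairs $(j,\nu)$, $0\leq\nu<n_j$, and columns by $0\leq i<|\n|$. Its right kernel corresponds to the solutions of (\ref{HP}) of degree less than $|\n|$. Its left kernel corresponds to the vectors in the first statement, which is thus proved.

By unitriangularity, the determinant equals $Q=\det(a^i_j)_{i,j=1}^m$, which has degree at most $|\n|$. By Cramer's rule, $Qf_j$ differs by a polynomial from the determinant obtained on replacing column $j$ by the remainders $R$ of $\va^1,\ldots,\va^m$. That determinant is $\OO(z^{|\n|-n_j}z^{-|\n|-1})$. \hfill $\Box$

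\section{Known asymptotic properties}

Let $\e_1,\ldots,\e_m$ be the unit multi-indices. We call $\n$ {\em ordered} if $n_1\geq\cdots\geq n_m\geq1$. In the following proposition, (i) is from \cite{FL}, (ii) is from \cite{BL}, (iii) is from \cite{LL1} (see also \cite{ALR} and \cite[Proposition 3.2]{LL2}), and (iv) is from \cite[Section 2]{FLM}.

\begin{pro}\label{pro:II}
Let $\Lambda$ be near diagonal.
\begin{itemize}
\item[\rm(i)] For the unperturbed system, every $\n$ is normal and the zeros of $Q_\n$ lie in $\Delta_1$.
\item[\rm(ii)] $\lim_{\n\in\Lambda}P_{\n,j}/Q_\n=\widehat{s}_j$, $K\subset\CC\setminus\Delta_1$.
\item[\rm(iii)] If $S=\mathcal{N}^*(\sigma_1,\ldots,\sigma_m)$ and the multi-indices of $\Lambda$ are ordered, then $\lim_{\n\in\Lambda}Q_{\n+\e_1}/Q_\n=\varphi_0$, $K\subset\CC\setminus\Delta_1$.
\item[\rm(iv)] If the $r_j$ are real (common poles are allowed), then for any real solutions of $(\ref{HP})$, $\n\in\Lambda$, the fractions $\widetilde{P}_{\n,j}/\widetilde{Q}_\n$ converge to $f_j$ in one dimensional Hausdorff content on compact subsets of $\CC\setminus\Delta_1$.
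\end{itemize}
\end{pro}

Part (iv) is used together with Gonchar's lemma \cite[Lemma 1]{Gon2}. Suppose that rational functions converge in Hausdorff content to a meromorphic function inside a domain. Then a pole of the limit of order $\kappa$ attracts at least $\kappa$ of their poles, and the convergence is locally uniform in any subdomain where they have no poles.

For ordered $\n$, there is a unique vector $\va_\n$ with $\deg a_j\leq n_j-1$, $j=1,\ldots,m$, and $A_0(\va_\n)\sim z^{-|\n|}$. It is real, and any vector with these degree bounds and $A_0=\OO(z^{-|\n|})$ is a multiple of it. Moreover, $\deg A_k(\va_\n)=n_k-1$ for $k\geq1$, and $A_k(\va_\n)$ has no zeros in $\CC\setminus(\Delta_k\cup\Delta_{k+1})$ for $k\geq0$. See \cite[Section 2]{FLLS}. These facts also follow from Lemma \ref{lem:count}, because the inequalities $Z_0\geq|\n|$ and $Z_k\geq Z_{k-1}-n_k$ must all be equalities.

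For the rest of this section, $S=\mathcal{N}^*(\sigma_1,\ldots,\sigma_m)$. For $l=1,\ldots,m$, put
\[
\omega_l=\varphi_l(\infty)\,,\qquad\psi^{(l)}=1/(\varphi-\omega_l)\,.
\]
The divisor of $\psi^{(l)}$ is $\infty^{(0)}-\infty^{(l)}$, and $\omega_l=0$ only for $l=1$. The next result is the type I case of the ratio asymptotic of Fidalgo Prieto, L\'opez Garc\'ia, L\'opez Lagomasino, and Sorokin \cite[Section 6]{FLLS}.

\begin{pro}\label{pro:I}
There are constants $C_{k,l}\neq0$ such that, for every near diagonal $\Lambda$ on which $\n$ and $\n+\e_l$ are ordered, and for $k=0,\ldots,m$,
\[
\lim_{\n\in\Lambda}\frac{A_k(\va_{\n+\e_l})}{A_k(\va_\n)}=C_{k,l}\,\psi_k^{(l)}\,,\qquad K\subset\CC\setminus(\Delta_k\cup\Delta_{k+1})\,.
\]
\end{pro}

In \cite{FLLS} the component $a_m$ is taken monic. The case $k=0$ shows that passing to our normalization affects only the constants. With our normalization, $C_{k,l}=1$. This is clear for $k=0$. In general, take $l\neq1$ and multi-indices with $n_j\geq n_{j+1}+2$ for all $j<m$. By uniqueness, $\va_{\n+\e_1}-\va_{\n+\e_l}=\gamma_\n\va_{\n+\e_1+\e_l}$ for some constant $\gamma_\n$. Apply $A_k$, divide by $A_k(\va_{\n+\e_1+\e_l})$, and pass to the limit:
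\[
\frac{\varphi_k-\omega_l}{C_{k,l}}-\frac{\varphi_k}{C_{k,1}}=\lim\gamma_\n\,.
\]
As $\varphi_k$ is not constant and $\omega_l\neq0$, we see that $C_{k,1}=C_{k,l}$ and that this number does not depend on $k$.

For $0\leq j<m$, let $\vb_{mn+j}$ be the vector $\va_\n$ with $\n=(n,\ldots,n)+\e_1+\cdots+\e_j$. Thus $A_0(\vb_i)\sim z^{-i}$. Put $B_{n,k}=A_k(\vb_{mn})$. For each fixed $i\in\mathbb{Z}$, Proposition \ref{pro:I} gives
\begin{equation}\label{ratio}
\lim_n\frac{A_k(\vb_{mn+i})}{B_{n,k}}=g_k^{(i)}\,,\qquad K\subset\CC\setminus(\Delta_k\cup\Delta_{k+1})\,,
\end{equation}
where $g^{(0)}=1$ and $g^{(i)}=\psi^{(l)}g^{(i-1)}$ for $l\equiv i\pmod m$. The functions $g^{(i)}$ are meromorphic on $\mathcal{R}$, with poles only over $\infty$. They are linearly independent, since $g^{(i)}$ has order $i$ at $\infty^{(0)}$.

For fixed $i$, the sequence $\{\vb_{mn+i}\}_n$ is fully balanced. By Hurwitz's theorem, its quotients $A_k/M_k$ are bounded away from zero on compact subsets of $\CC\setminus(\Delta_k\cup\Delta_{k+1})$. In view of (\ref{ratio}), the conclusion of Lemma \ref{lem:small} for this sequence can be written as
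\begin{equation}\label{smallB}
\lim_nX(\vb_{mn+i})/B_{n,k}=0\,,\qquad K\subset U\,.
\end{equation}

\section{Proof of Theorem \ref{teo:1}}

Splitting $\Lambda$ into finitely many parts, we may assume that $\n=(n+p_1,\ldots,n+p_m)$, where the $p_j$ are fixed and $n\to\infty$. Let $p=p_1+\cdots+p_m$, and let $\beta_k,\chi_{k,l}$ be given by Lemma \ref{lem:loc}(ii).

\medskip

{\em Case} (a). Let $E^*$ be the divisor formed by the zeros of $T^*$, placed on sheet $0$. Set
\[
E=(p+1-D^*)\,\infty^{(0)}-\sum_{k=1}^m(\beta_k+1)\,\infty^{(k)}+E^*+\sum_{\zeta}\sum_{k=1}^m\delta_k(\zeta)\,(\zeta^{(k)}-\zeta^{(0)})\,.
\]
Since $\sum\beta_k=p$, this divisor has degree $1-m$.

\begin{lem}\label{lem:div}
Fix $e,e'\in\{0,1\}$, and take nonzero $f$-vectors $\va$ with $\deg a_j\leq n_j-e$, $j=1,\ldots,m$, and $R=\OO(z^{-|\n|-e'})$. There is an integer $L$, independent of $n$, such that
\begin{equation}\label{exp}
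\va=\sum_{i=-L}^L\lambda_{n,i}\,\vb_{mn+i}\,.
\end{equation}
Suppose that $\sum_i|\lambda_{n,i}|^2=1$ and that $\lambda_{n,i}\to\lambda_i$ along a subsequence. Then $g=\sum_i\lambda_ig^{(i)}$ is not identically zero, $A_k(\va)/B_{n,k}\to g_k$ locally uniformly in $\CC\setminus(\Delta_k\cup\Delta_{k+1})$ along this subsequence, and
\begin{equation}\label{div}
\mathrm{div}\,g\geq E+(e'-1)\,\infty^{(0)}+e\sum_{k=1}^m\infty^{(k)}\,.
\end{equation}
\end{lem}

{\bf Proof.} Choose $L$ so large that $A_0(\va)=\OO(z^{-mn+L})$ and $\va$ satisfies the degree bounds of $\vb_{mn+L}$. Subtract multiples of $\vb_{mn-L},\ldots,\vb_{mn+L}$ in turn, until $A_0=\OO(z^{-mn-L-1})$. What remains is a multiple of $\vb_{mn+L}$ whose form $A_0$ decays too fast, so it is zero. This proves (\ref{exp}). The convergence and $g\not\equiv0$ follow from (\ref{ratio}) and the independence of the $g^{(i)}$.

On sheet $0$, the function $A_0/B_{n,0}=T^*R/B_{n,0}$ vanishes at the zeros of $T^*/T$, with their multiplicities, and is $\OO(z^{D^*-p-e'})$. Both properties pass to $g_0$.

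Let $\delta_k(\zeta)>0$, and let $X$ be as in Lemma \ref{lem:loc}(i). It is linear in $\va$. By (\ref{exp}) and (\ref{smallB}), $X/B_{n,k}\to0$ uniformly near $\zeta$. Hence $(A_k+X/(T^*\rho_k))/B_{n,k}$ tends to $g_k$ on a small circle around $\zeta$. These functions are holomorphic inside the circle and vanish at $\zeta$ to order at least $\delta_k(\zeta)$. So the same is true of $g_k$.

Finally, let $k\geq1$. By (\ref{smallB}) applied in an annulus, $(A_k+\sum_{l=1}^{k-1}\chi_{k,l}A_l)/B_{n,k}$ tends to $g_k$ on a large circle. These functions are holomorphic at the finite points outside the circle, and are $\OO(z^{\beta_k+1-e})$ by Lemma \ref{lem:loc}(ii). By the maximum principle, $g_k=\OO(z^{\beta_k+1-e})$. As $g$ has no poles over finite points, (\ref{div}) follows. \hfill $\Box$

\medskip

For $e=e'=1$, the right hand side of (\ref{div}) has degree $1$, whereas $\mathrm{div}\,g$ has degree $0$. So such vectors exist for at most finitely many $n$. By Lemma \ref{lem:dual}, $\n$ is normal for large $n$.

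Now take $e=0$ and $e'=1$. Let $h$ be a function on $\mathcal{R}$ with divisor $E+(m-1)\infty^{(0)}$. The functions with $\mathrm{div}\,g\geq E$ form the space spanned by $h,h\varphi,\ldots,h\varphi^{m-1}$. Choose $\va^1,\ldots,\va^m\in V_\n$ whose coefficient vectors in (\ref{exp}) are orthonormal, and pass to a subsequence along which these converge. The $m$ limit functions form a basis of that space. Therefore, for some $c\neq0$,
\begin{equation}\label{det}
\lim_n\frac{\det(A_k(\va^i))_{i,k=1}^m}{B_{n,1}\cdots B_{n,m}}=c\,h_1\cdots h_m\prod_{1\leq k<l\leq m}(\varphi_l-\varphi_k)\,,\qquad K\subset\CC\setminus\Delta\,.
\end{equation}
The limit has no zeros on large circles. By Lemma \ref{lem:dual}, the determinant is a nonzero multiple of $\widetilde{Q}_\n$.

The same argument applies to $r_1=\cdots=r_m=0$, with the same $T^*$ and hence the same $B_{n,k}$. The determinant is then a multiple of $Q_\n$. The double sum disappears from $E$, so $h$ is replaced by $h/W$, where
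\[
W=\prod_{\zeta}\;\prod_{k:\,\delta_k(\zeta)>0}\left(\frac{\varphi-\varphi_k(\zeta)}{\varphi-\varphi_0(\zeta)}\right)^{\delta_k(\zeta)}.
\]
For any point $\xi\in\mathcal{R}$ over $\zeta\in\CC$, we have
\begin{equation}\label{norm}
\prod_{k=0}^m(\varphi(\xi)-\varphi_k(z))=(\zeta-z)\prod_{l=1}^m(\varphi(\xi)-\omega_l)\,.
\end{equation}
Indeed, the left hand side is symmetric in the branches, so it is entire in $z$. It vanishes at $\zeta$, and it has the same leading term at $\infty$ as the right hand side. By (\ref{norm}), $W_0W_1\cdots W_m$ is constant. Thus $W_1\cdots W_m$ is a constant multiple of $1/W_0=\mathcal{F}$.

Divide the two versions of (\ref{det}). Along a subsequence, we find constants $\gamma_n$ such that $\gamma_n\widetilde{Q}_\n/Q_\n\to\mathcal{F}$ on a large circle $\Gamma$. By the maximum principle, this also holds at $\infty$, where $\widetilde{Q}_\n/Q_\n$ and $\mathcal{F}$ equal $1$. Hence $\gamma_n\to1$. The limit does not depend on the subsequence, so (\ref{rel}) holds uniformly on $\Gamma$.

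To reach all of $\CC\setminus\Delta_1$ we use a second expansion, as in \cite[Lemma 2.3]{LL2}. Let $n'=\min_jn_j-D$ and $\n^i=(n'+i,n',\ldots,n')$. Multiplying (\ref{HP}) by $T$, we see that $T\widetilde{Q}_\n$ is orthogonal to $1,x,\ldots,x^{n'-1}$ with respect to each $s_j$. So are $Q_\n$ and the $Q_{\n^i}$, $i\geq0$. Since $\deg Q_{\n^i}=mn'+i$ and $\n^0$ is normal,
\[
T\widetilde{Q}_\n=\sum_{i=0}^{L'}\alpha_{n,i}Q_{\n^i}\,,\qquad Q_\n=\sum_{i=0}^{L'}\alpha'_{n,i}Q_{\n^i}\,,
\]
where $L'=|\n|+D-mn'$ is fixed. Put $\alpha_n=\sum_i|\alpha'_{n,i}|$. By Proposition \ref{pro:II}(iii), every subsequence contains another along which
\[
\lim_n\frac{Q_\n}{\alpha_nQ_{\n^0}}=\pi(\varphi_0)\,,\qquad K\subset\CC\setminus\Delta_1\,,
\]
where $\pi\not\equiv0$ is a polynomial. By Hurwitz's theorem, $\pi(\varphi_0)$ has no zeros in $\CC\setminus\Delta_1$. On $\Gamma$ we then have
\begin{equation}\label{second}
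\lim_n\frac{T\widetilde{Q}_\n}{\alpha_nQ_{\n^0}}=T\mathcal{F}\,\pi(\varphi_0)\,.
\end{equation}
Evaluate this at $L'+1$ points of $\Gamma$. We get a linear system for the numbers $\alpha_{n,i}/\alpha_n$, whose matrix tends to an invertible Vandermonde matrix. So these numbers converge, and (\ref{second}) holds on compact subsets of $\CC\setminus\Delta_1$. This proves (\ref{rel}), on using the maximum principle near $\infty$ and near the zeros of $T$. The zeros of $\mathcal{F}$ in $\overline{\CC}\setminus\Delta_1$ are the points $\zeta$, with multiplicities $\kappa(\zeta)$. The statement on the zeros of $\widetilde{Q}_\n$ follows by Hurwitz's theorem.

Finally, $T(\widetilde{Q}_\n f_j-\widetilde{P}_{\n,j})$ and $\sum_i\alpha_{n,i}(Q_{\n^i}\widehat{s}_j-P_{\n^i,j})$ differ by a polynomial, and both vanish at $\infty$. Hence they are equal, and
\[
f_j-\frac{\widetilde{P}_{\n,j}}{\widetilde{Q}_\n}=\sum_{i=0}^{L'}\frac{\alpha_{n,i}Q_{\n^i}}{T\widetilde{Q}_\n}\left(\widehat{s}_j-\frac{P_{\n^i,j}}{Q_{\n^i}}\right).
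\]
By (\ref{second}), the coefficients on the right are bounded on compact subsets of $\CC\setminus(\Delta_1\cup\{T=0\})$. Proposition \ref{pro:II}(ii) and the maximum principle near $\infty$ give (\ref{conv}).

\medskip

{\em Case} (b). Here $T^*=T$, and a count of real zeros replaces the count on $\mathcal{R}$.

\begin{lem}\label{lem:real}
Take real vectors with $\deg a_j\leq n_j-1$, $j=1,\ldots,m$. Assume either that they form a balanced sequence and $\sum_ja_jr_j$ is a polynomial, or that they form a fully balanced sequence of $f$-vectors. Let $J$ be the number of zeros of $A_1$ in $\Delta_1$. Then $J\leq|\n|-D-1$ for large $n$. If equality holds for large $n$, then the zeros in $\CC\setminus\Delta_m$ of any limit function of $a_m/M_m$ are exactly the points $\zeta$, with multiplicities $\delta_m(\zeta)$.
\end{lem}

{\bf Proof.} It suffices to consider a subsequence along which $A_k/M_k\to H_k\not\equiv0$ for $k=1,\ldots,m$. Let $\delta_k(\zeta)>0$. Apply Lemma \ref{lem:loc}(i), with $A_0$ replaced by $0$ under the first assumption. By Lemma \ref{lem:small}, $(A_k+X/(T\rho_k))/M_k$ tends to $H_k$ on a small circle around $\zeta$. So $H_k$ vanishes at $\zeta$ to order at least $\delta_k(\zeta)$, and at least $\delta_k(\zeta)$ zeros of $A_k$ tend to $\zeta$. Let $Y\geq0$ be the number of zeros of the polynomial $H_m$ in $\CC\setminus\Delta_m$, minus $\sum_\zeta\delta_m(\zeta)$.

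Take a circle $\Gamma$ which surrounds $\Delta$ and the zeros of $T$ and $H_m$, and on which no $H_k$ vanishes. We choose it so large that the $\chi_{k,l}$ are holomorphic on $\Gamma$ and at the finite points outside it. By Lemma \ref{lem:small}, $A_k$ and $A_k+\sum_{l=1}^{k-1}\chi_{k,l}A_l$ have the same winding number along $\Gamma$ for large $n$. By Lemma \ref{lem:loc}(ii), the number of zeros of $A_k$ outside $\Gamma$, minus $\deg A_k$, is therefore at least $-(n-1+\beta_k)$. Altogether,
\[
Z_k\geq(\mbox{number of zeros of $A_k$ in }\Delta_k)+\sum_\zeta\delta_k(\zeta)-(n-1+\beta_k)\,,
\]
and for $k=m$ we may add $Y$ on the right. The first term is $J$ for $k=1$, and is at least $Z_{k-1}-1$ for $k\geq2$. Summing over $k$, we get
\[
0=Z_m\geq J-(m-1)+D+Y-(|\n|-m)=J+Y-(|\n|-D-1)\,.
\]
Both statements follow. \hfill $\Box$

\medskip

From here we can argue as in \cite{FLM}. Let $\mathcal{E}_\n$ be the real space of the forms $A_1$ for which $\deg a_j\leq n_j-1$, $j=1,\ldots,m$, and $\sum_ja_jr_j$ is a polynomial. The last requirement says that $T$ divides $\sum_ja_jTr_j$, which amounts to at most $D$ linear conditions. By Lemma \ref{lem:count}, $A_1$ determines $a_1,\ldots,a_m$, so $\dim\mathcal{E}_\n\geq|\n|-D$. By Lemma \ref{lem:real}, for large $n$ no nonzero element of $\mathcal{E}_\n$ has $|\n|-D$ distinct zeros in $\Delta_1$. Thus $\mathcal{E}_\n$ is a Chebyshev space of dimension $|\n|-D$ on $\Delta_1$.

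Take any real solutions of (\ref{HP}). For $A_1\in\mathcal{E}_\n$, the function $\sum_ja_j(\widetilde{Q}_\n f_j-\widetilde{P}_{\n,j})$ is $\OO(z^{-2})$ and differs from $\sum_ja_j\widetilde{Q}_\n\widehat{s}_j$ by a polynomial. Hence
\[
\int\widetilde{Q}_\n A_1\,d\sigma_1=0\,,\qquad A_1\in\mathcal{E}_\n\,.
\]
If $\widetilde{Q}_\n$ had fewer than $|\n|-D$ sign changes in $\Delta_1$, some nonzero $A_1\in\mathcal{E}_\n$ would satisfy $\widetilde{Q}_\n A_1\geq0$ on $\Delta_1$ (see \cite[Chapter II]{KN}), which is impossible. On the other hand, each $\zeta$ is a pole of order $\kappa(\zeta)$ of some $f_j$. By Proposition \ref{pro:II}(iv) and Gonchar's lemma, it attracts at least $\kappa(\zeta)$ zeros of $\widetilde{Q}_\n$.

We have located $|\n|$ zeros, so there are no others and $\deg\widetilde{Q}_\n=|\n|$. The equations (\ref{HP}) are real, so their solution space is spanned by real solutions, and $\n$ is normal for large $n$. Gonchar's lemma and the maximum principle near $\infty$ now give (\ref{conv}). Theorem \ref{teo:1} is proved. \hfill $\Box$

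\section{Convergence of type I approximants}

The {\em type I} polynomials of $(f_1,\ldots,f_m)$ are polynomials $\widetilde{a}_{\n,1},\ldots,\widetilde{a}_{\n,m}$, not all zero, such that $\deg\widetilde{a}_{\n,j}\leq n_j-1$ and $\sum_j\widetilde{a}_{\n,j}f_j$ differs from a polynomial by $\OO(z^{-|\n|})$. For real $r_j$ without common poles, the following limit was obtained in \cite{LM}.

\begin{theo}\label{teo:3}
Under the assumptions of Theorem \ref{teo:1}, the type I polynomials are unique up to a common constant factor for large $|\n|$, $\n\in\Lambda$, and for $j=1,\ldots,m-1$
\[
\lim_{\n\in\Lambda}\frac{\widetilde{a}_{\n,j}}{\widetilde{a}_{\n,m}}=v_{m,j}\,,\qquad K\subset\CC\setminus(\Delta_m\cup\{T=0\})\,.
\]
Exactly $\delta_m(\zeta)$ zeros of $\widetilde{a}_{\n,m}$ tend to each zero $\zeta$ of $T$, and the others accumulate on $\Delta_m\cup\{\infty\}$.
\end{theo}

{\bf Proof.} Two independent solutions would have a nonzero combination with $R=\OO(z^{-|\n|-1})$. By Lemma \ref{lem:dual}, this is impossible for normal $\n$. Let $\va$ be the $f$-vector determined by the type I polynomials. By (\ref{inv}),
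\[
X:=a_j-v_{m,j}a_m=\sum_{l=j}^{m-1}v_{l,j}A_l\,,
\]
and this function is holomorphic in $\CC\setminus\Delta_m$ for every vector.

In case (a), apply Lemma \ref{lem:div} with $e=1$ and $e'=0$. The right hand side of (\ref{div}) has degree $0$, so it equals $\mathrm{div}\,g$. Hence the zeros in $\CC\setminus\Delta_m$ of any limit $g_m$ of $a_m/B_{n,m}$ are exactly the points $\zeta$, with multiplicities $\delta_m(\zeta)$. By (\ref{smallB}), $X/B_{n,m}\to0$ on compact subsets of $\CC\setminus\Delta_m$. The statements follow by division and by Hurwitz's theorem.

In case (b), take $\va$ real. Since $A_0=TR=\OO(z^{D-|\n|})$, the sequence is fully balanced, and $J\geq|\n|-D-1$ by Lemma \ref{lem:count}. So equality holds in Lemma \ref{lem:real}. We conclude as before, with $M_m$ in place of $B_{n,m}$ and Lemma \ref{lem:small} in place of (\ref{smallB}). \hfill $\Box$

\section{Proof of Theorem \ref{teo:2}}

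Here $T^*=T=z-\zeta$ and $\n=(n,\ldots,n)$. Consider the linear functional
\[
\ell(\va)=\tau_{m-1}a_{m-1}(\zeta)+\tau_ma_m(\zeta)-A_0(\va)(\zeta)\,.
\]
The function $\sum_ja_jf_j-A_0/T$ is rational. Its only possible finite pole is a simple one at $\zeta$, with residue $\ell(\va)$. So a vector with $A_0=\OO(1)$ is an $f$-vector if and only if $\ell(\va)=0$. Introduce the columns
\[
X_n=(\ell(\vb_{mn+i}))_{i=0}^m\,,\qquad Y_{n,k}=(A_k(\vb_{mn+i}))_{i=0}^m\,,\qquad\vg=(g^{(i)})_{i=0}^m\,.
\]

Suppose that $\ell(\vb_{mn})\neq0$. A vector of $V_\n$ with $\deg a_j\leq n-1$ for $j\geq1$ is a multiple of $\vb_{mn}$ on which $\ell$ vanishes, so it is zero. Thus $\n$ is normal. Moreover, the vectors $\vb_{mn+i}-\ell(\vb_{mn+i})\vb_{mn}/\ell(\vb_{mn})$, $i=1,\ldots,m$, belong to $V_\n$. By Lemma \ref{lem:dual},
\begin{equation}\label{Qdet}
\det(X_n,Y_{n,1}(z),\ldots,Y_{n,m}(z))=\mathrm{const}\cdot\widetilde{Q}_\n(z)\,.
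\end{equation}
We will show, by an argument of Poincar\'e-Perron type, that $X_n$ asymptotically rotates in a plane. Irrational rotations are also the classical source of spurious poles of Pad\'e approximants (see \cite{St}).

\medskip

{\em A recurrence.} Let $\Pi(w)=\prod_{l=1}^m(w-\omega_l)$. For $0\leq i\leq m$, $\Pi(\varphi)g^{(i)}$ is a monic polynomial in $\varphi$ of degree $m-i$. Hence, for points $\xi_0,\ldots,\xi_m\in\mathcal{R}$ lying over $\CC$,
\begin{equation}\label{vand}
\det(\vg(\xi_0),\ldots,\vg(\xi_m))=\frac{\prod_{k<l}(\varphi(\xi_k)-\varphi(\xi_l))}{\prod_k\Pi(\varphi(\xi_k))}\,.
\end{equation}
This is nonzero when the points are distinct.

Let $\mathcal{B}_n(z)$ be the polynomial matrix with rows $\vb_{mn},\ldots,\vb_{mn+m}$. The matrix $\mathcal{Y}_n=(Y_{n,0},\ldots,Y_{n,m})$ is $\mathcal{B}_n$ times a unitriangular matrix independent of $n$. Since $Y_{n,0}=\OO(z^{-mn})$ and $Y_{n,k}=\OO(z^n)$ for $k\geq1$, the polynomial $\det\mathcal{B}_n=\det\mathcal{Y}_n$ is constant. By (\ref{ratio}) and (\ref{vand}), it is nonzero for large $n$. So
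\[
\Theta_n=\mathcal{B}_{n+1}\mathcal{B}_n^{-1}=\mathcal{Y}_{n+1}\mathcal{Y}_n^{-1}
\]
is a real polynomial matrix. By Cramer's rule, its entries have degree at most $1$. Put $\Phi=g^{(m)}$, so that $g^{(i+m)}=\Phi g^{(i)}$. By (\ref{ratio}), $\Theta_n$ converges in $\CC\setminus\Delta$, and hence coefficientwise. By continuity, the limit satisfies
\[
\Theta(z)\vg(\xi)=\Phi(\xi)\vg(\xi)\qquad\mbox{for all $z\in\CC$ and all $\xi$ over $z$.}
\]

{\em The eigenvalues.} The points over $\zeta$ are $\zeta^{(0)},\ldots,\zeta^{(m-2)}$ and the limits $\xi_+,\xi_-$ of $z^{(m)}$ as $z\to\zeta$ from the upper and lower half planes. The map $\varphi$ commutes with conjugation. So $\varphi,\Phi,\vg$ are real at the points $\zeta^{(k)}$ and take conjugate values at $\xi_\pm$. As $\varphi$ is injective, $\eta=\varphi(\xi_+)$ is not real.

By (\ref{ratio}), $|B_{n,k}|^{1/n}\to|\Phi_k|$ in $\CC\setminus(\Delta_k\cup\Delta_{k+1})$. Lemma \ref{lem:dom} then shows that, for each compact $K\subset\CC\setminus\Delta_k$, there is $\theta<1$ with $|\Phi_{k-1}|\leq\theta|\Phi_k|$ on $K\setminus\Delta$. For $k\leq m-1$ we can take $K$ to be a disk centered at $\zeta$. Thus
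\[
\alpha:=\max_{k\leq m-2}|\Phi_k(\zeta)|<|\Phi(\xi_+)|\,.
\]
For $k=m$ we find that $|\Phi_m/\Phi_{m-1}|>1$ in the upper half plane. This quotient continues analytically across the interior of $\widetilde{\Delta}_m$, where it equals $\Phi(\xi_+)/\Phi(\xi_-)$ and has modulus $1$. So it is not constant, and it is a root of unity for only countably many $\zeta$. These are the points that we exclude. For the others, $\arg\Phi(\xi_+)/\pi$ is irrational.

\medskip

{\em The behavior of $X_n$.} The columns $X_n$ and $Y_{n,k}(\zeta)$, $k\leq m-2$, are the products of $\mathcal{B}_n(\zeta)$ with fixed real columns. Hence they solve $U_{n+1}=\Theta_n(\zeta)U_n$. These $m$ solutions are linearly independent. Indeed, $A_k(\va)(\zeta)$ is $a_k(\zeta)$ plus a combination of later components, while $\ell(\va)+A_0(\va)(\zeta)$ is a nonzero combination of $a_{m-1}(\zeta)$ and $a_m(\zeta)$.

Write an arbitrary real solution as
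\[
U_n=\sum_{k=0}^{m-2}y_{n,k}\,\vg(\zeta^{(k)})+\gamma_n\vg(\xi_+)+\overline{\gamma}_n\vg(\xi_-)\,,\qquad y_n=\max_k|y_{n,k}|\,.
\]
There are numbers $\varepsilon_n\to0$, independent of the solution, such that
\[
y_{n+1}\leq\alpha y_n+\varepsilon_n(y_n+|\gamma_n|)\,,\qquad|\gamma_{n+1}-\Phi(\xi_+)\gamma_n|\leq\varepsilon_n(y_n+|\gamma_n|)\,.
\]
If $n$ is large, $U_n\neq0$, and $y_n\leq|\gamma_n|$, it follows that
\[
\frac{y_{n+1}}{|\gamma_{n+1}|}\leq\frac{\alpha\,y_n/|\gamma_n|+2\varepsilon_n}{|\Phi(\xi_+)|-2\varepsilon_n}\leq1\,.
\]
So a nonzero solution with $y_{n_0}=0$ for one sufficiently large $n_0$ satisfies $y_n/|\gamma_n|\to0$ and $\gamma_{n+1}/\gamma_n\to\Phi(\xi_+)$.

For $k\leq m-2$, we have $Y_{n,k}(\zeta)/B_{n,k}(\zeta)\to\vg(\zeta^{(k)})$. Therefore, we can subtract from $X_n$ a fixed real combination of these solutions to obtain a nonzero solution $U_n$ with $y_{n_0}=0$, where $n_0$ is large. The subtracted part is $\OO((\alpha+\varepsilon)^n)$ for every $\varepsilon>0$, so it is $o(|\gamma_n|)$. With $\vartheta_n=\arg\gamma_n$, we get
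\begin{equation}\label{rot}
X_n/|\gamma_n|=e^{\ii\vartheta_n}\vg(\xi_+)+e^{-\ii\vartheta_n}\vg(\xi_-)+o(1)\,.
\end{equation}
For each fixed $j$, $\vartheta_{n+j}-\vartheta_n\to j\arg\Phi(\xi_+)$ modulo $2\pi$. These multiples are dense modulo $2\pi$. Hence every point of the unit circle is a limit point of $e^{\ii\vartheta_n}$.

\medskip

{\em Conclusion.} Given $x\in\RR\setminus\Delta$, choose $\vartheta\in(-\pi/2,\pi/2)$ with
\[
\mathrm{Re}\,\eta+\im\eta\,\tan\vartheta=\varphi_0(x)\,,
\]
and a subsequence along which $e^{\ii\vartheta_n}\to e^{\ii\vartheta}$. The first component of (\ref{rot}) gives $\ell(\vb_{mn})/|\gamma_n|\to2\cos\vartheta\neq0$. So, for large $n$ in this subsequence, $\n$ is normal and (\ref{Qdet}) holds. By (\ref{vand}) and (\ref{norm}),
\[
\det(\vg(\xi_\pm),\vg(z^{(1)}),\ldots,\vg(z^{(m)}))=\frac{H(z)}{\varphi_0(z)-\varphi(\xi_\pm)}\,,
\]
where $H$ is the same for both signs, and is holomorphic and without zeros in $\CC\setminus\Delta$. Divide the determinant in (\ref{Qdet}) by $|\gamma_n|B_{n,1}\cdots B_{n,m}$. By (\ref{ratio}) and (\ref{rot}), the quotient tends, on compact subsets of $\CC\setminus\Delta$, to
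\[
H(z)\left(\frac{e^{\ii\vartheta}}{\varphi_0(z)-\eta}+\frac{e^{-\ii\vartheta}}{\varphi_0(z)-\overline{\eta}}\right)=\frac{2\cos\vartheta\;H(z)\,(\varphi_0(z)-\varphi_0(x))}{(\varphi_0(z)-\eta)(\varphi_0(z)-\overline{\eta})}\,.
\]
By Hurwitz's theorem, $\widetilde{Q}_\n$ has a zero $x_n\to x$. If $x_n$ were also a zero of all the $\widetilde{P}_{\n,j}$, division by $z-x_n$ would give a solution of (\ref{HP}) of degree less than $|\n|$, against normality. So $x_n$ is a pole of some $\widetilde{P}_{\n,j}/\widetilde{Q}_\n$. Passing to a further subsequence, we can take $j$ fixed. \hfill $\Box$

\end{document}
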